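\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Counting friezes on bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Friezes, triangulations, marked surfaces, cluster algebras, large genus asymptotics}

\begin{abstract}
We extend the formula of Fontaine and Plamondon for the number of friezes in type $D_n$ to all bordered marked surfaces, counting friezes up to the mapping class group. We also give a closed expression for this number which is correct up to a bounded factor per puncture and boundary component. It is asymptotically exact in large genus when there are boundedly many of these. As a corollary, we count the friezes of affine type $D$ up to translation.
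\end{abstract}
\maketitle

%--------------------------------------------
\section{Introduction}

Frieze patterns go back to Coxeter \cite{Cox}, and Conway and Coxeter \cite{CC} showed that those of type $A_n$ are counted by Catalan numbers. More generally, a \emph{frieze} of a cluster algebra is a ring homomorphism to $\mathbb Z$ which is positive on all cluster variables (see \cite{ARS}). This paper is about the number of friezes of the cluster algebra of a marked surface \cite{FST}.

For the once-punctured $n$-gon, that is, in type $D_n$, Fontaine and Plamondon \cite{FP} found this number to be
\begin{equation}\label{eq::FP}
 \sum_{m=1}^n d(m)\binom{2n-m-1}{n-m},
\end{equation}
where $d(m)$ counts the divisors of $m$. Their conjectures for the exceptional Dynkin types have since been proved: finiteness by Gunawan and Muller \cite{GM}, the count in type $E_6$ by Cuntz and Plamondon \cite[Appendix]{BFGST}, and the counts in types $E_7$ and $E_8$ by Zhang \cite{Zhang}. Friezes on the annulus and on the pair of pants were classified in \cite{GS} and \cite{CFGT}. Felikson and Tumarkin \cite{FT} then classified them on all bordered surfaces, and deduced that they are finite in number up to the mapping class group. We know of no count for punctured surfaces beyond \eqref{eq::FP}, and our aim is to supply one.

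Let $S$ have genus $g$, $p$ punctures, and $b\geq1$ boundary components with $n_1,\dots,n_b$ marked points. Let $F(S)$ be its number of friezes up to the mapping class group. We first show that \eqref{eq::FP} persists, with one divisor function for each puncture and one binomial coefficient for each boundary component.

\begin{theorem}[\ref{theo::exact}]
If $S$ is not an unpunctured disc, then
\[
 F(S)=\sum_{\ell,\,m}R(\ell,m)\prod_{\text{punctures }a} d(m_a)\prod_{i=1}^b\binom{2n_i-\ell_i-1}{n_i-\ell_i},
\]
where the $R(\ell,m)$ are the Taylor coefficients of an explicit rational function depending only on $(g,b,p)$.
\end{theorem}

This settles the dependence on the $n_i$. The rational function is a sum over graphs, so the dependence on the topology needs a separate study, which takes up most of the paper. Put $n=n_1+\dots+n_b$ and $k=2g-2+b+p$. Then $k\geq1$, except for discs, once-punctured discs and annuli. For $k\ge1$ and $0\le s<1$, let
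\[
 B_n(s)=\frac{\int_0^s(1-u^2)^{n-1}du}{\int_0^1(1-u^2)^{n-1}du},\qquad
 \Lambda(s)=\sum_{m\geq1}\frac{d(m)}{m}\Big(\Big(\frac{1+s}2\Big)^m-\Big(\frac{1-s}2\Big)^m\Big),
\]
\[
 M(S)=\frac{6^k(k-1)!}{4\pi}\,4^n\binom{\frac{3k}2+n-1}{n-1}\Lambda(\rho)^p\prod_{i=1}^bB_{n_i}(\rho),
 \qquad \rho=\sqrt{\frac{3k}{3k+2n+2p}}.
\]

\begin{theorem}[\ref{theo::main}]
\begin{enumerate}
\item There is an absolute constant $C$ such that $C^{-(b+p)}\leq F(S)/M(S)\leq C^{b+p}$ for every $S$ with $k\geq1$.
\item For fixed $b$ and $p$, we have $F(S)\sim M(S)$ as $g\to\infty$, uniformly in $n_1,\dots,n_b$.
\end{enumerate}
\end{theorem}

An error exponential in $b+p$ does occur in (1); see Section \ref{sect::discs}. In fixed genus, we find an asymptotic equivalent as $n\to\infty$ (Theorem \ref{theo::fixed}). There the mean number of friezes per triangulation tends to $\kappa^p$, where $\kappa=\sum_m d(m)2^{-m}=1.6066\ldots$ is the Erd\H os--Borwein constant. The twice-punctured disc gives the affine analogue of \eqref{eq::FP}.

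\begin{corollary}[\ref{coro::affine}]
Let $d^\star(m)=\sum_{i=1}^{m-1}d(i)d(m-i)$. For $n\geq2$, the number of friezes of type $\widetilde D_{n+2}$ up to translation is
\[
 \sum_{j=0}^n\Big(d^\star(j+2)+\frac{j}{2n-j}\big(d^\star(j+4)+2d(j+4)-2d(j+3)\big)\Big)\binom{2n-j}{n}.
\]
\end{corollary}

By \cite{FT}, $F(S)$ counts triangulations weighted by the divisor function of the valence of each puncture. Unweighted triangulations, which cover the case $p=0$, have been much studied; see \cite{Krikun} in genus $0$, \cite{BR} in fixed genus and \cite{BL,Lions} in high genus. The weights are the new difficulty: since $d$ is irregular, we need to know the valences exactly, not just their size. Several tools are borrowed. The reduction to trivalent graphs is the one in \cite{BR}, and Kontsevich's identity was applied to counting maps by Okounkov \cite{Ok}. We use Aggarwal's estimates of intersection numbers \cite{Agg}, the character method of Gamburd \cite{Gam} and Chmutov--Pittel \cite{CP}, and an encoding argument of Sleator, Tarjan and Thurston \cite{STT}.

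%--------------------------------------------
\section{Friezes on marked surfaces}

\subsection{Triangulations of marked surfaces}
Throughout, $S$ is connected and oriented, with the data above and all $n_i\geq1$. Boundary components and punctures are called \emph{holes}, and there are $r=b+p$ of them. The boundary components are indexed by $i\in\{1,\dots,b\}$ and the punctures by $a\in\{b+1,\dots,r\}$. Mapping classes preserve the orientation and fix every puncture and every point of the boundary.

Let $N(S)$ be the number of ideal triangulations of $S$ up to mapping classes. Self-folded triangles are allowed, and each triangulation has $2k+n$ triangles. The \emph{valence} $m_a$ is the number of ends of arcs at $a$.

The dual of a triangulation is a ribbon graph. It has a trivalent vertex in each triangle, an edge across each arc, and a \emph{leg} ending in a leaf across each boundary segment. Its faces are the holes. The \emph{degree} of a face is the number of sides of edges along it, so face $a$ has degree $m_a$. Distinguish one segment on each boundary component. Then triangulations up to mapping classes correspond to isomorphism classes of connected ribbon graphs of genus $g$ with $r$ labelled faces, such that
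\begin{itemize}
\item every vertex has degree $1$ or $3$;
\item face $i$ contains $n_i$ leaves, one of them distinguished;
\item face $a$ contains no leaf.
\end{itemize}
These graphs have no non-trivial automorphisms.

\subsection{Description of all friezes}
The cluster variables of $S$ are its tagged arcs, and boundary segments have the value $1$. As in \cite{FST}, when speaking of friezes we exclude unpunctured polygons with at most three sides and the once-punctured monogon.

\begin{theorem}[{\cite[Main Theorem]{FT}}]\label{theo::FT}
The friezes on $S$ are in bijection with the pairs formed by an ideal triangulation $T$ and a positive divisor of $m_a$ for each puncture $a$.
\end{theorem}

The frieze attached to such a pair gives each arc of $T$ the product of the divisors at its two ends, a boundary point counting as $1$. The bijection therefore commutes with mapping classes, and
\begin{equation}\label{eq::weighted}
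 F(S)=\sum_T\prod_a d(m_a),
\end{equation}
where $T$ runs over the $N(S)$ classes of triangulations.

\subsection{Counting friezes}
Give an edge $e$ of a ribbon graph the weight
\[
 w_e=\frac1{1-t_i-t_{i'}},\qquad w_e=\frac{y_a}{1-y_at_i},\qquad\text{or}\qquad w_e=y_ay_{a'},
\]
according as its sides lie in the faces $(i,i')$, $(i,a)$ or $(a,a')$. The two faces may coincide. Define the integers $R(\ell,m)$, for $\ell\in\mathbb Z_{\geq1}^b$ and $m\in\mathbb Z_{\geq1}^p$, by
\[
 \sum_{\ell,m}R(\ell,m)\prod_it_i^{\ell_i-1}\prod_ay_a^{m_a}=\sum_\Theta\ \prod_{e\text{ not a leg}}w_e,
\]
where $\Theta$ runs over the finitely many graphs as above with $n_1=\dots=n_b=1$.

\begin{theorem}\label{theo::exact}
If $S$ is not an unpunctured disc, then
\[
 F(S)=\sum_{1\leq\ell_i\leq n_i}\ \sum_mR(\ell,m)\prod_a d(m_a)\prod_{i}\binom{2n_i-\ell_i-1}{n_i-\ell_i}.
\]
\end{theorem}

\begin{proof}
In the dual of a triangulation, repeatedly delete the leaves which are not distinguished, and then smooth the vertices of degree $2$. The result is one of the graphs $\Theta$. The original graph is recovered in a unique way by grafting a sequence of planted binary trees along each edge of $\Theta$, each tree lying on a side of the edge that belongs to a boundary face.

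Let $x_i$ mark the leaves in face $i$. The trees in this face have generating function $t_i=t(x_i)$, where $t(x)=(1-\sqrt{1-4x})/2$ solves $x=t(1-t)$. A tree grafted opposite to face $a$ raises its degree by one. So if $y_a$ marks this degree, the graftings along $e$ have generating function $w_e$. The leg in face $i$ contributes $1/(1-2t_i)$, and the substitution $x=t(1-t)$ in the residue gives
\begin{equation}\label{eq::lagrange}
 [x^{n-1}]\frac{t^{\ell-1}}{1-2t}=[t^{n-\ell}](1-t)^{-n}=\binom{2n-\ell-1}{n-\ell}.
\end{equation}
The result follows from \eqref{eq::weighted}.
\end{proof}

For the once-punctured disc the rational function is $y/(1-yt)$, and we recover \eqref{eq::FP}. For the annulus it is $(1-t_1-t_2)^{-2}$.

When $k\geq1$ we may delete the distinguished leaves as well. This leaves a \emph{kernel}: a connected trivalent ribbon graph $\Gamma$ with $2k$ vertices, $3k$ edges and $r$ labelled faces. The same argument gives
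\begin{equation}\label{eq::kernel}
 \sum_T\prod_ay_a^{m_a}=\sum_\Gamma\frac{n_1\cdots n_b}{|\Aut\Gamma|}\,[x_1^{n_1}\cdots x_b^{n_b}]\prod_{e}w_e .
\end{equation}

%--------------------------------------------
\section{Friezes on surfaces with many boundary points}\label{sect::many}

From now on $k\geq1$. The letters $c$ and $C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. Put
\begin{gather*}
 h=\frac{3k}2,\qquad D=3g-3+r=h-\frac r2,\qquad c_k=\frac{6^k(k-1)!}{2\pi},\qquad \sigma^2=\frac{h(h+n)}n,\\
 \delta=\sqrt{\frac h{h+n}},\qquad x_0=\frac{1-\delta^2}4,\qquad \omega=\binom{h+n-1}{n-1}\delta^{2h}(1-\delta^2)^n .
\end{gather*}
Note that $D\geq k-1$, that $r\leq k+2$, and that
\begin{equation}\label{eq::M}
 M(S)\,x_0^n\delta^{2h}=\tfrac12c_k\,\omega\,\Lambda(\rho)^p\prod_iB_{n_i}(\rho).
\end{equation}
By Stirling's formula, $\omega\asymp1/\sigma$ always, and
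\begin{equation}\label{eq::omega}
 \omega\sim\frac{n^ne^{-n}}{(n-1)!\sqrt{h(h+n)}}\quad\text{as $k\to\infty$, uniformly in $n$.}
\end{equation}
The function $B_n$ is increasing and concave on $[0,1]$. So $s\leq B_n(s)\leq1$, and $B_n(s')/B_n(s)$ lies between $1$ and $s'/s$. The function $\Lambda(s)/s$ is continuous and positive on $[0,1)$, with value $2\kappa$ at $0$. Partial summation of $\sum_{m\leq x}d(m)=x\log x+O(x)$ gives $\Lambda(s)\sim\frac12\log^2(1-s)$ as $s\to1$.

\subsection{Intersection numbers}
For $\alpha\in\mathbb Z_{\geq0}^r$ with sum $D$, let
\[
 I(\alpha)=4^k\prod_{j=1}^r(2\alpha_j+1)!!\int_{\overline{\mathcal M}_{g,r}}\psi_1^{\alpha_1}\cdots\psi_r^{\alpha_r}.
\]
Kontsevich's identity \cite[Section 3]{Kon} states that
\begin{equation}\label{eq::kont}
 \sum_\Gamma\frac1{|\Aut\Gamma|}\prod_e\frac2{\lambda_j+\lambda_{j'}}=\sum_\alpha I(\alpha)\prod_{j=1}^r\frac{\lambda_j^{-2\alpha_j-1}}{2\alpha_j+1},
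\end{equation}
where $\Gamma$ runs over kernels, and $j,j'$ are the faces along $e$.

\begin{lemma}\label{lemm::I}
We have $I(\alpha)=e^{O(r)}c_k$. For fixed $r$, we have $I(\alpha)\sim2^{r-1}c_k$ as $g\to\infty$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Let $I_{g,r}=4^k(2D+1)!!/(24^gg!)$. Aggarwal \cite[Proposition 1.2, Theorem 1.5]{Agg} proves that $I(\alpha)\leq(3/2)^{r-1}I_{g,r}$, and that $I(\alpha)\sim I_{g,r}$ uniformly when $r$ is fixed. Stirling's formula gives $I_{g,1}\sim c_{2g-1}$. Increasing $r$ by one multiplies $I_{g,r}/c_k$ by $4(2D+3)/6k$. This factor is at most $4$, and it tends to $2$ for fixed $r$. Only the lower bound remains.

For $r=1$ we have $I(\alpha)=I_{g,1}$, and for $k=1$ there are finitely many cases. Let $r,k\geq2$, with $\alpha_1$ the smallest entry. Dropping non-negative terms in the Virasoro recursion \cite{DVV,Kon} gives
\[
 I(\alpha)\geq4\sum_{j\geq2,\ \alpha_j\geq1}(2\alpha_j+1)\,I(\alpha_2,\dots,\alpha_1+\alpha_j-1,\dots,\alpha_r).
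\]
The numbers $2\alpha_j+1$ here add up to at least $2(D-\alpha_1)\geq D\geq k-1$. Since $c_k=6(k-1)c_{k-1}$, induction on $r$ concludes.
\end{proof}

Set $\lambda_i=1-2t_i=\sqrt{1-4x_i}$ and $\lambda_a=2/y_a-1$, where $0<y_a<2$. Then $2/(\lambda_j+\lambda_{j'})=w_e$, except on edges between punctures $a,a'$, where there is an extra factor $(1-(1-y_a)(1-y_{a'}))^{-1}$. Let $Z(y)$ be the left side of \eqref{eq::kernel} with this factor inserted for each arc having both ends at punctures. Then $Z(1,\dots,1)=N(S)$, and \eqref{eq::kont} gives
\begin{equation}\label{eq::Z}
 Z(y)=\sum_\alpha I(\alpha)\prod_i\beta(n_i,\alpha_i)\prod_a\frac{\lambda_a^{-2\alpha_a-1}}{2\alpha_a+1},
\end{equation}
where
\[
 \beta(n,\alpha)=\frac{n\,[x^n](1-4x)^{-\alpha-1/2}}{2\alpha+1}=2\cdot4^{n-1}\binom{n+\alpha-\frac12}{n-1}.
\]
Let $A(j)=\sum_{\alpha_1+\dots+\alpha_b=j}\prod_i\beta(n_i,\alpha_i)$. The recurrence
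$(\alpha+\frac32)\beta(n,\alpha+1)=(n+\alpha+\frac12)\beta(n,\alpha)$
has two consequences. First, applying it to each index $i$ and summing,
\begin{equation}\label{eq::ratio}
 \frac{A(j+1)}{A(j)}=\frac{n+j+b/2}{j+\gamma_j}\qquad\text{for some }\gamma_j\in\big[\tfrac32,1+\tfrac b2\big].
\end{equation}
In particular $A(j)/A(j+1)\leq h/(h+n-1)$ for $j<D$. Second,
\begin{equation}\label{eq::beta}
 \sum_{\alpha\geq0}\beta(n,\alpha)s^{2\alpha+1}=\frac12\Big(\frac4{1-s^2}\Big)^nB_n(s).
\end{equation}
Indeed, $(1-s^2)^n$ times the left side has derivative $\beta(n,0)(1-s^2)^{n-1}$, whose integral over $[0,1]$ is $4^n/2$.

\emph{For the rest of this section, fix $\varepsilon>0$ and assume $n-1\geq\varepsilon k/2$.} Constants may depend on $\varepsilon$. Thus $\delta\leq1-c$, $\rho\asymp\delta$ and $\sigma\asymp\sqrt k$. Moreover $A(D-j)\leq(1-c)^jA(D)$ for $0\le j\le D$.

\begin{lemma}\label{lemm::A}
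Write $A(D)\,x_0^n\delta^{2h}=2^{-b}q\,\delta^p\prod_iB_{n_i}(\delta)$. Then $q=e^{O(r)}\omega$. For fixed $r$, we have $q\sim\omega$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $X$ be a random integer such that $q_j=\mathbb P(X=j)$ is proportional to $A(j)\delta^{2j}$. By \eqref{eq::beta} we have $q=q_D$, and
\[
 \mathbb E\,e^{s(X+b/2)}=\Big(1-\frac hn(e^s-1)\Big)^{-n}\prod_i\frac{B_{n_i}(\delta e^{s/2})}{B_{n_i}(\delta)} .
\]
The product lies between $1$ and $e^{bs/2}$. So, for $|s|\leq c$,
\begin{equation}\label{eq::mgf}
 \mathbb E\,e^{s(X-D)}=\exp\big(\sigma^2s^2/2+O(r|s|+k|s|^3)\big).
\end{equation}
By \eqref{eq::ratio},
\[
 \frac{q_{j+1}}{q_j}=\frac{h}{j+\gamma_j}\cdot\frac{n+j+b/2}{n+h}.
\]
For $j\geq D-k/2$, the logarithm of this ratio is $O((|j-D|+r)/k)$. For $j\geq D$ the ratio is at most $h/(D+\frac32)\leq1+r/k$. For $j<D$ its inverse is at most $1+1/h\leq1+r/k$.

The first estimate gives $q_j\geq e^{-O(r)}q_D$ for $D\leq j\leq D+\sqrt k$, so $q_D\leq e^{O(r)}/\sqrt k$. Conversely, \eqref{eq::mgf} with $s=\pm c/\sqrt k$ shows that $|X-D|\leq C(\sqrt k+r)$ with probability at least $\frac12$. In this range $q_j\leq(1+r/k)^{|j-D|}q_D\leq e^{O(r)}q_D$. Hence $q_D=e^{O(r)}/\sqrt k=e^{O(r)}\omega$.

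For fixed $r$, \eqref{eq::mgf} shows that $(X-D)/\sigma$ tends to a standard Gaussian. Also $\log(q_j/q_D)=O(\eta^2)+o(1)$ for $|j-D|\leq\eta\sigma$. Summing over these $j$ and then letting $\eta\to0$ gives $q_D\sim1/(\sigma\sqrt{2\pi})\sim\omega$.
\end{proof}

\begin{proposition}\label{prop::manyall}
If $n-1\geq\varepsilon k/2$, then $F(S)=e^{O(r)}M(S)$.
\end{proposition}

\begin{proof}
The terms of \eqref{eq::Z} in which all $\alpha_a$ vanish give
\[
 F(S)\geq N(S)\geq e^{-O(r)}c_kA(D).
\]
Next, give all $y_a$ the same value $y>1$, so close to $1$ that $\sum_j(1-c)^j\lambda_a^{-2j}$ converges. Then $Z(y)\leq e^{O(r)}c_kA(D)$. The extra factors in $Z(y)$ are at least $1$, and $d(m)\leq Cy^m$, so $F(S)\leq C^pZ(y)$. Finally $c_kA(D)=e^{O(r)}M(S)$ by Lemma \ref{lemm::A} and \eqref{eq::M}, because $\Lambda(\rho)\asymp\delta$ and $B_{n_i}(\rho)\asymp B_{n_i}(\delta)$.
\end{proof}

\subsection{Valences of the punctures}
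Now fix $b$ and $p$, allow constants to depend on them, and let $n\to\infty$. To read the valences from $Z$, we must know that its extra factors are rarely present.

\begin{lemma}\label{lemm::arcs}
The proportion of triangulations having an arc with both ends at punctures tends to $0$.
\end{lemma}

\begin{proof}
For a surface $S'$ with at most $r+1$ holes, with data denoted by primes, put
\[
 \widehat N(S')=N(S')\,x_0^{n'}\delta^{3k'},\qquad P(S')=\delta^{p'}\prod_iB_{n'_i}(\delta).
\]
Here $\delta$ and $x_0$ are those of $S$. If $k'\geq1$, drop the constraint on the sum of $\alpha$ in \eqref{eq::Z} and use \eqref{eq::beta}. This gives $\widehat N(S')\leq Cc_{k'}P(S')$. On the other hand, $\widehat N(S)\geq c\,c_kP(S)/\sqrt k$ by Lemma \ref{lemm::A}.

Cut a triangulation along an arc with both ends at punctures. We get triangulations of one or two surfaces $S'$, with $\sum k'=k-1$ and $\sum n'=n+2$. They determine the original up to boundedly many choices. There are two cases.
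\begin{itemize}
\item The ends differ. Two punctures become one boundary component with two marked points, there is one piece, and $P(S')\leq C\delta^{-1}P(S)$.
\item The arc is a loop. One puncture becomes two boundary components with one marked point each, and $\prod P(S')=\delta P(S)$.
\end{itemize}
A piece with $k'=0$ is a once-punctured monogon, or an annulus with at most two marked points on one side. In both cases $N(S')\leq C4^{n'}$; for the annulus, use Theorem \ref{theo::exact}, where $R(\ell)=O(\ell_1^2)$ if $\ell_2\le2$. Hence $\widehat N(S')\leq C\leq C\delta^{-2}P(S')$ for such a piece.

If $k\geq2$, there is at most one piece with $k'=0$, and only in the second case. Put $c_0=1$, and note that $\sum_{k_1+k_2=k-1}c_{k_1}c_{k_2}\leq Cc_k/k$. The number of triangulations in question, multiplied by $x_0^n\delta^{3k}$, is therefore at most $C\delta^2P(S)c_k/k$. Their proportion is $O(\delta^2/\sqrt k)$, which tends to $0$ as $n\to\infty$. If $k=1$, all pieces have $k'=0$. There are then $O(4^n)$ such triangulations, out of $N(S)=4\prod_i\beta(n_i,0)\geq c\,4^n\sqrt n$.
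\end{proof}

\begin{proposition}\label{prop::manyasym}
Fix $b$ and $p$, and let $n\to\infty$ with $n-1\geq\varepsilon k/2$. Then
\[
 \frac{F(S)}{N(S)}\sim\Big(\frac{\Lambda(\delta)}{2\artanh\delta}\Big)^p .
\]
If moreover $g\to\infty$, then $F(S)\sim M(S)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, assume that $\delta\to\delta_\infty<1$, and that $k$ is constant or tends to infinity. By \eqref{eq::ratio}, $A(D-j)/A(D)\to\delta_\infty^{2j}$ for each $j$, and this ratio is at most $(1-c)^j$. Apply dominated convergence to \eqref{eq::Z}. If $k\to\infty$, Lemma \ref{lemm::I} gives, for $y$ near $(1,\dots,1)$,
\begin{equation}\label{eq::Zasym}
 Z(y)\sim2^{r-1}c_kA(D)\prod_a\frac{\artanh(\delta/\lambda_a)}{\delta}.
\end{equation}
If $k$ is constant, then $\delta_\infty=0$ and only the terms with all $\alpha_a=0$ matter. In both cases
\[
 \frac{Z(y)}{N(S)}\to\prod_a\frac{\artanh(\delta_\infty/\lambda_a)}{\artanh\delta_\infty}=\prod_a\sum_{m\geq1}\pi_my_a^m,
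 \qquad
 \pi_m=\frac{(1+\delta_\infty)^m-(1-\delta_\infty)^m}{2^{m+1}\,m\,\artanh\delta_\infty}.
\]
For $\delta_\infty=0$ these expressions are read as limits, so that $\pi_m=2^{-m}$.

Choose a triangulation uniformly at random. Taking all $y_a$ equal and slightly larger than $1$ shows that $\sum_am_a$ has a bounded exponential moment. Given $\eta>0$, the product of the extra factors in $Z(y)$ is at most $e^{\eta\sum m_a}$ for $y$ close enough to $(1,\dots,1)$. By Lemma \ref{lemm::arcs}, this product equals $1$ with probability tending to $1$. So $\mathbb E\prod_ay_a^{m_a}$ has the same limit as $Z(y)/N(S)$ near $(1,\dots,1)$.

Thus the valences converge in distribution to independent variables with law $(\pi_m)$. By the exponential moment, $\mathbb E\prod_ad(m_a)\to(\sum_md(m)\pi_m)^p$, which is the first claim. The second follows from \eqref{eq::Zasym} at $y=(1,\dots,1)$, Lemma \ref{lemm::A} and \eqref{eq::M}, since $\rho\sim\delta$.
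\end{proof}

The case where $k$ is constant gives the following.

\begin{theorem}\label{theo::fixed}
Fix $g$, $b$ and $p$ with $k\geq1$. As $n\to\infty$, uniformly in $n_1,\dots,n_b$,
\[
 F(S)\sim\kappa^pN(S)\sim\kappa^p\sum_{\alpha_1+\dots+\alpha_b=D}I(\alpha_1,\dots,\alpha_b,0,\dots,0)\prod_i\beta(n_i,\alpha_i).
\]
\end{theorem}

%--------------------------------------------
\section{Friezes on surfaces with few boundary points}\label{sect::few}

When $n+p$ is small compared to $k$, the valences that matter range up to about $k/(n+p)$. Loops at the punctures may then be common, so we work with \eqref{eq::kernel} directly.

\subsection{Kernels with given face degrees}
Let $\ell=(\ell_1,\dots,\ell_r)$ be positive integers with sum $6k$, where $r\equiv k\pmod2$. Let $H(\ell)=\sum1/|\Aut\Gamma|$, summed over the kernels with these face degrees.

\begin{lemma}\label{lemm::H}
We have $H(\ell)\leq C^rc_k/(\ell_1\cdots\ell_r)$ with $C$ absolute. For fixed $r$, we have $H(\ell)\sim2c_k/(\ell_1\cdots\ell_r)$ as $k\to\infty$, uniformly in $\ell$.
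\end{lemma}

\begin{proof}
\emph{Step 1.} Let $H^*(\ell)$ be the same sum with disconnected graphs allowed. Such a graph is a triple of permutations of the $6k$ half-edges with product $1$, of cycle types $3^{2k}$, $2^{3k}$ and $\ell$. Frobenius's formula gives
\[
 H^*(\ell)=\frac{(6k)!}{(2k)!\,(3k)!\,72^k}\cdot\frac1{\ell_1\cdots\ell_r}\sum_{\chi}\frac{\chi(3^{2k})\chi(2^{3k})\chi(\ell)}{\chi(1)},
\]
summed over the irreducible characters of $\mathfrak S_{6k}$. The first factor is asymptotic to $c_k$, and each of the two linear characters contributes $1$ to the sum.

Larsen and Shalev \cite{LaS} prove that a permutation with at most $k^{o(1)}$ cycles shorter than $m$ has all character values at most $\chi(1)^{1/m+o(1)}$ in absolute value. We use this with $m=3,2,7$. If $r$ is bounded, or if all $\ell_j\geq7$, each term is thus at most $\chi(1)^{-1/42+o(1)}$ in absolute value. By \cite[Theorem 1.1]{LiS}, $\sum_{\chi(1)>1}\chi(1)^{-s}\to0$ for each $s>0$. So in these two cases $H^*(\ell)\sim2c_k/(\ell_1\cdots\ell_r)$ uniformly.

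For fixed $r$, there are boundedly many ways to share the faces among components, and each way determines the sizes of the components. Disconnected graphs therefore contribute $O(c_k/k)/(\ell_1\cdots\ell_r)$. This proves the second claim, and also the first when all $\ell_j\geq7$.

\emph{Step 2.} Suppose that a kernel with $k\geq2$ has a face of degree at most $6$. If there is a loop, delete it and the edge leading to it. Otherwise, delete an edge separating the small face from another face, which keeps its label. After smoothing we have a kernel with two vertices and one face fewer. Call the inverse operation an \emph{insertion}.

Repeat this until, after $s\leq r$ steps, we reach a kernel $\Gamma'$ with two vertices or with all degrees at least $7$. Each step changes the other degrees by $O(1)$ in total. So there are $e^{O(r)}$ possibilities for $s$, the set of surviving labels and their degrees $\ell'$. Moreover $\prod\ell_j\leq e^{O(r)}\prod\ell'_j$. By Step 1, $H(\ell')\leq Cc_{k-s}/\prod\ell'_j$.

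\emph{Step 3.} We claim that $s$ insertions turn $\Gamma'$ into at most $(Ck)^s/s!$ graphs, if the new faces are left unlabelled. To account for automorphisms, root all graphs at one of the half-edges of $\Gamma'$. The argument is that of \cite{STT}.

Number the vertices of $\Gamma'$, and number new vertices consecutively as they appear. The \emph{anchor} of an insertion is the largest vertex within distance $20$ of the edges it subdivides. Among the sequences of insertions with a given outcome, take one whose anchors are lexicographically least. Suppose that an anchor is smaller than the previous one. Then that insertion is at distance more than $20$ from the vertices just created. The two insertions commute, and exchanging them contradicts minimality. So the anchors are non-decreasing. Each anchor allows boundedly many insertions, which gives at most $C^s\binom{2k+s}{s}\leq(C'k)^s/s!$ graphs.

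The new faces can be labelled in $s!$ ways, and $k^sc_{k-s}\leq C^sc_k$. The first claim follows.
\end{proof}

\subsection{Grafting the trees}
\emph{Assume now that $n+p\leq\varepsilon k$, where $\varepsilon$ is a small enough absolute constant.} Put $\nu=n/6k$, so that $\delta^2=1/(1+4\nu)$, $x_0=\nu\delta^2$ and $\omega\asymp\nu/\sqrt n$. For a kernel with face degrees $\ell$, put
\[
 \mu_i=\nu\ell_i,\qquad L=\sum_a\ell_a,\qquad G(z,y)=\prod_ay_a^{-\ell_a}\prod_e\delta w_e\quad\text{at }x_i=x_0z_i .
\]
For $j\in\mathbb Z_{\geq0}^p$ with sum $|j|$, let $G_j$ be the coefficient of $\prod z_i^{n_i}\prod y_a^{j_a}$ in $G$. By \eqref{eq::weighted} and \eqref{eq::kernel},
\begin{equation}\label{eq::FG}
 F(S)\,x_0^n\delta^{2h}=\sum_\Gamma\frac{n_1\cdots n_b}{|\Aut\Gamma|}\sum_jG_j\prod_ad(\ell_a+j_a).
\end{equation}
Let $\phi_i=(1+\mu_i)^{-1/2}\exp\big(-|n_i-\mu_i|/(10\sqrt{1+\mu_i})\big)$. Treating $\mu_i<n_i/2$, $n_i/2\le\mu_i\leq2n_i$ and $\mu_i>2n_i$ separately, one finds
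\begin{equation}\label{eq::phi}
 \phi_i\leq\frac C{\sqrt{n_i}},\qquad\sum_{\ell_i\geq1}\nu\phi_i\leq C,\qquad\sum_{\ell_i\geq1}\frac{n_i}{\ell_i}\phi_i\leq C\log\frac1\nu .
\end{equation}

\begin{lemma}\label{lemm::G}
\begin{enumerate}
\item $n_1\cdots n_b\,G_j\leq C^be^{-\nu L/16}(2/3)^{|j|}\prod_i\mu_i\phi_i$, with $C$ absolute.
\item If $r$ is fixed, $\nu\leq\eta\leq1$ and $\nu L=O(\eta)$, then
\[
 G_j=\mathbf 1_{j=0}\prod_i\frac{e^{-\mu_i}\mu_i^{n_i}}{n_i!}+O\Big(\eta\,(2/3)^{|j|}\prod_i\phi_i\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $|y_a|=3/2$ and $|z_i|=e^{s_i}$, where $s_i=\pm\frac1{10}(1+\mu_i)^{-1/2}$ has the sign of $n_i-\mu_i$. Let $\theta_i=\arg z_i\in[-\pi,\pi]$. We have $1-2t(x_0)=\delta$ and $x_0t'(x_0)=\nu\delta$. So an edge between $i$ and $i'$ contributes to $G$ the factor
\[
 \exp\big(\nu(z_i-1)+\nu(z_{i'}-1)+O(\nu^2|z_i-1|^2+\nu^2|z_{i'}-1|^2)\big).
\]
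An edge between $i$ and $a$ contributes $\exp(-2\nu+\nu y_az_i+O(\nu^2))$, and an edge between punctures contributes $\delta=\exp(-2\nu+O(\nu^2))$. There are at least $L/2$ edges of the last two kinds, and their factors have modulus at most $e^{-\nu/4}$. Since $s_i+s_i^2-\theta_i^2/300\geq-1/8$, we obtain
\[
 |G|\leq e^{-\nu L/16}\,U,\qquad U=\prod_i\exp\big(\mu_i(s_i+s_i^2-\theta_i^2/300)\big).
\]
The mean of $U\prod|z_i|^{-n_i}$ over the torus is at most $C^b\prod\phi_i$.

Apply $\prod_iz_i\partial/\partial z_i$ to $G$. The $i$-th derivative falls on one of at most $\ell_i$ factors, each factor receives at most two derivatives, and each derivative multiplies its modulus by $O(\nu)$. The result is thus at most $C^b|G|\prod\mu_i$ in modulus, and Cauchy's formula gives (1).

Under the hypotheses of (2),
\[
 G=\exp\Big(\sum_i\mu_i(z_i-1)+O\Big(\eta+\nu\sum_i\mu_i|z_i-1|^2\Big)\Big).
\]
As $\mu_i|z_i-1|^2\leq C(1+\mu_i\theta_i^2)$, the difference between $G$ and $\exp(\sum\mu_i(z_i-1))$ is $O(\eta(1+\sum\mu_i\theta_i^2)U)$. Cauchy's formula gives (2).
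\end{proof}

\begin{proposition}\label{prop::fewupper}
If $n+p\leq\varepsilon k$, then $F(S)\leq e^{O(r)}M(S)$. For fixed $b$ and $p$, we have $F(S)\sim M(S)$ as $n/k\to0$.
\end{proposition}

\begin{proof}
Insert Lemmas \ref{lemm::H} and \ref{lemm::G}(1) in \eqref{eq::FG}, and first sum over $\ell_1,\dots,\ell_b$ with fixed total $6k-L$. Use the first bound in \eqref{eq::phi} for an index with $n_i\geq n/b$, and the second for the other indices. This gives $\sum\prod_i\nu\phi_i\leq C^b\nu/\sqrt n$.

Let $\nu'=(n+p)/6k$. Since $L\leq6k$, we have $e^{-\nu L/16}\leq e^{p/16}e^{-\nu'L/16}$. Each puncture therefore contributes at most a constant times
\[
 \sum_{\ell_a\geq1,\ j_a\geq0}\frac{d(\ell_a+j_a)}{\ell_a}\Big(\frac23\Big)^{j_a}e^{-\nu'\ell_a/16}\leq C\sum_{m\geq1}\frac{d(m)}me^{-\nu'm/16}\leq C\log^2\frac1{\nu'},
\]
where we used $1/\ell_a\leq(1+j_a)/(\ell_a+j_a)$. As $\Lambda(\rho)\asymp\log^2\nu'$ and $B_{n_i}(\rho)\geq\frac12$, the first claim follows from \eqref{eq::M}.

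Now fix $b$ and $p$, let $\nu\to0$, and put $\eta=(\log\frac1\nu)^{-b-1}$. The right side of \eqref{eq::M} has order $c_k\,\omega\log^{2p}\nu$. Partial summation gives
\[
 \sum_{m>\eta/\nu}\frac{d(m)}me^{-\nu m/16}=O\Big(\log\frac1\nu\log\frac1\eta\Big)=o(\log^2\nu).
\]
By the computation above, kernels with some $\ell_a>\eta/\nu$ are negligible.

To the other kernels we apply Lemma \ref{lemm::G}(2). An index $i$ with $\ell_i$ maximal has $\mu_i\geq n/2b$, so $n_i\phi_i/\ell_i\leq C\nu/\sqrt n$. For the remaining indices we use the third bound in \eqref{eq::phi}. The error terms thus have relative size $O(\eta\log^{b-1}\frac1\nu)=o(1)$.

For the main terms, let $Y=6k-L$, so that $\nu Y=n-o(1)$. Comparison with an integral over a simplex shows that
\[
 \frac{(Y-b)^{n-1}}{(n-1)!}\leq\sum_{\ell_1+\dots+\ell_b=Y}\ \prod_i\frac{\ell_i^{n_i-1}}{(n_i-1)!}\leq\frac{(Y+b)^{n-1}}{(n-1)!}.
\]
As $n/Y\to0$, it follows from this and \eqref{eq::omega} that
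\[
 \sum_{\ell_1+\dots+\ell_b=Y}\ \prod_i\frac{n_i}{\ell_i}\frac{e^{-\mu_i}\mu_i^{n_i}}{n_i!}\sim\nu\,\frac{n^{n-1}e^{-n}}{(n-1)!}\sim\frac\omega4 .
\]
By Lemma \ref{lemm::H}, the sum \eqref{eq::FG} is asymptotic to
\[
 \tfrac12c_k\,\omega\Big(\sum_{m\leq\eta/\nu}\frac{d(m)}m\Big)^p\sim\tfrac12c_k\,\omega\big(\tfrac12\log^2\nu\big)^p .
\]
Since $B_{n_i}(\rho)\to1$ and $\Lambda(\rho)\sim\frac12\log^2\nu$, this agrees with \eqref{eq::M}.
\end{proof}

\subsection{Inserting punctures}
For a lower bound valid for all $r$, we create punctures of prescribed valence one at a time.

\begin{proposition}\label{prop::fewlower}
If $n+p\leq\varepsilon k$, then $F(S)\geq e^{-O(r)}M(S)$.
\end{proposition}

\begin{proof}
Let $S^\circ$ be $S$ without its punctures, and let $m_0=k/(4(n+p))$. Consider the dual graph of a triangulation of $S^\circ$ with fewer than $p$ punctures added, all of valence at most $m_0$. It has at least $k$ trivalent vertices. Given $4\leq m\leq m_0$, we show how to add a puncture of valence exactly $m$ without changing the other valences.

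The \emph{window} of a corner consists of the $m-2$ sides of edges that follow it along its face. Discard a trivalent vertex if it lies on a puncture face. Discard it also if one of its three windows contains a side of a leg, or ends on an edge bordering a puncture face. We discard at most $pm_0+2nm_0+pm_0\leq k/2$ vertices.

Let $v$ be a remaining vertex. Some corner of $v$ has a window which does not return to $v$. Otherwise, passing from one corner of $v$ to another, we would go round a whole boundary face without meeting a leg. Take such a window, and let $\xi\in\{0,1\}$ be $1$ if it also contains the other side of its last edge. Draw a new edge inside the face, starting at the midpoint of the last side of the window.
\begin{itemize}
\item If it ends at the midpoint of the first side, it cuts off a face of degree $m-1+\xi$.
\item If it ends at the midpoint of the side preceding the corner, it cuts off a face of degree $m+\xi$.
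\end{itemize}
One of these choices gives degree $m$. The new face contains no leaf, and neither subdivided edge borders an earlier puncture face.

The old graph and $v$ are recovered from the new graph in at most $4m$ ways, by choosing the new edge and then $v$. So each insertion multiplies the number of graphs by at least $k/8m$, and
\[
 F(S)\geq N(S^\circ)\Big(\frac k8\sum_{4\leq m\leq m_0}\frac{d(m)}m\Big)^p\geq N(S^\circ)\big(c\,k\,\Lambda(\rho)\big)^p .
\]
By \eqref{eq::Z} and Lemma \ref{lemm::I}, $N(S^\circ)\geq e^{-O(b)}c_{k-p}A(D-p)$. Also $c_{k-p}k^p\geq6^{-p}c_k$. Since $\beta(n_i,\alpha)\geq2\cdot4^{n_i-1}\binom{n_i+\alpha-1}{n_i-1}$, Vandermonde's identity gives
\[
 A(D-p)\geq2^{-b}4^n\binom{D-p+n-1}{n-1}\geq e^{-O(r)}4^n\binom{h+n-1}{n-1}.
\]
The last step uses $h-(D-p)=O(r)$ and $n\leq D-p$. As $B_{n_i}(\rho)\leq1$, the result follows.
\end{proof}

\subsection{Counting friezes}
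It remains to assemble the ranges.

\begin{theorem}\label{theo::main}
\begin{enumerate}
\item There is an absolute constant $C$ such that $C^{-r}\leq F(S)/M(S)\leq C^{r}$ for every $S$ with $k\geq1$.
\item For fixed $b$ and $p$, we have $F(S)\sim M(S)$ as $g\to\infty$, uniformly in $n_1,\dots,n_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the absolute constant of this section. Part (1) is Proposition \ref{prop::manyall} if $n-1\geq\varepsilon k/2$. It follows from Propositions \ref{prop::fewupper} and \ref{prop::fewlower} if $n+p\leq\varepsilon k$.

In the remaining case, $k+n=O(r)$ and $\rho$ is bounded away from $0$ and $1$, so $M(S)=e^{O(r)}c_k$. Formula \eqref{eq::Z} for $N(S)$ has $e^{O(r)}$ terms, and each is $e^{O(r)}c_k$. Finally $1\leq\prod_ad(m_a)\leq2^{3(2k+n)}$, so $F(S)=e^{O(r)}c_k$ as well.

For (2), any sequence of surfaces with $g\to\infty$ has a subsequence on which $n/k$ tends to $0$ or is bounded below. Apply Proposition \ref{prop::fewupper} or Proposition \ref{prop::manyasym}.
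\end{proof}

%--------------------------------------------
\section{Friezes on discs with several punctures}\label{sect::discs}

For $n\geq2$, the twice-punctured $n$-gon has cluster type $\widetilde D_{n+2}$ \cite{FST}. Its friezes are the arrays of positive integers attached in \cite{ARS} to the affine Cartan matrix (see \cite[Section 6.3]{dHL}), and we count them up to horizontal translation.

\begin{corollary}\label{coro::affine}
The number of friezes of type $\widetilde D_{n+2}$ up to translation is
\[
 \sum_{j=0}^n\Big(d^\star(j+2)+\frac{j}{2n-j}\big(d^\star(j+4)+2d(j+4)-2d(j+3)\big)\Big)\binom{2n-j}{n}.
\]
\end{corollary}

\begin{proof}
The mapping class group of $S$ is generated by the Dehn twist along the boundary. It acts freely on triangulations, hence on friezes. Translation acts by rotating the boundary one step and changing all tags \cite{BQ}, so its $2n$-th power is the square of the twist or of its inverse. Thus translation also acts freely, with $2F(S)/2n$ orbits.

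There are four kernels, one theta graph and three dumbbells, and none has a non-trivial automorphism. Writing $y,y'$ for the variables of the punctures, their weights add up to
\[
 \frac{yy'}{(1-yt)(1-y't)(1-2t)}+\frac{y^2y'^2}{(1-yt)(1-y't)}+\frac{y^4y'}{1-yt}+\frac{yy'^4}{1-y't}.
\]
Replace $y^my'^{m'}$ by $d(m)d(m')$. By \eqref{eq::kernel}, $F(S)/n$ is the coefficient of $x^n$ in
\[
 \sum_{j\geq0}d^\star(j+2)\frac{t^j}{1-2t}+\sum_{j\geq0}\big(d^\star(j+4)-2d(j+3)+2d(j+4)\big)t^j .
\]
Now use \eqref{eq::lagrange} and $[x^n]t^j=\frac j{2n-j}\binom{2n-j}n$.
\end{proof}

In types $\widetilde D_4$, $\widetilde D_5$, $\widetilde D_6$ and $\widetilde D_7$, these numbers are $62$, $202$, $713$ and $2572$.

For an $n$-gon with $p\ge2$ punctures, the sum in Theorem \ref{theo::fixed} has one term, and $I(k-1,0,\dots,0)=4^k(2k-1)!!$ with $k=p-1$. Stirling's formula gives the following.

\begin{corollary}
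For fixed $p\geq2$, the $n$-gon with $p$ punctures has
\[
 F(S)\sim\frac{(8\kappa)^p}{16\sqrt\pi}\,4^nn^{p-3/2}\qquad\text{as }n\to\infty.
\]
\end{corollary}

For these surfaces, it follows that
\[
 \lim_{n\to\infty}\frac{F(S)}{M(S)}=\frac{8^k\,\Gamma(h+1)}{\sqrt\pi\,c_k\,2^p\,h^{p/2}\operatorname{erf}\sqrt h}=e^{-p/2+o(p)}\qquad(p\to\infty).
\]
So the error $C^{r}$ in Theorem \ref{theo::main}(1) cannot be replaced by $e^{o(r)}$ without changing $M(S)$.

Two problems are left open. We have no asymptotic equivalent for $F(S)$ when the number of holes is unbounded, even for a triangle with $p\to\infty$ punctures. We also do not treat closed surfaces, on which Theorem \ref{theo::FT} fails \cite[Section 5]{FT}.

%------------------------------------------------
\end{document}
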